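\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\RR{\mathbb R}
\newcommand\del{\partial}
\newcommand\eps{\epsilon}
\newcommand\Kcal{\mathcal K}
\newcommand\Lcal{\mathcal L}
\newcommand\Ncal{\mathcal N}

\begin{document}

\title{The top-order energy of two-dimensional quasilinear waves\\
is bounded: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alinhac proved that small, compactly supported data give global solutions to quasilinear wave equations in two space dimensions under the null condition. Dong, LeFloch, and Lei later showed that the top-order energy of these solutions does not grow in time. Their argument uses a quasilinear conformal energy on hyperboloids, and a second argument, due to Li, uses a normal form and frequency-localized energies. We give a short proof of the full theorem of Dong, LeFloch, and Lei from the standard energy identity on constant time slices. Applied backward in time to the adjoint of the linearized equation, with a ghost weight, this identity controls one additional vector field in $L^2$ by duality. Applied forward in time, with no weight, it then bounds the top-order energy.
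\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background.}
Linear waves in $\RR^{1+2}$ decay only like $t^{-1/2}$, so that quadratic nonlinearities are delicate even under the null condition. Alinhac \cite{Alinhac1} introduced the ghost weight to prove small data global existence in the quasilinear case. His estimates allow the highest energy to grow like a small power of $t$. Dong, LeFloch, and Lei \cite{DLL} proved that no such growth occurs. The purpose of this paper is to give a simpler proof of their theorem.

\paragraph{Other models.}
Growth of higher norms, called blowup at infinity in \cite{Alinhac2}, does take place for some three-dimensional equations satisfying only the weak null condition; see Deng and Pusateri \cite{DP}. In contrast, the top-order energy is bounded for incompressible elastodynamics, by work of Lei and Wang \cite{LW} in three dimensions and of Cai \cite{Cai} in two.

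\paragraph{Main result.}
Let $m=\mathrm{diag}(-1,1,1)$ and $\Box=m^{\alpha\beta}\del_\alpha\del_\beta$. Greek indices run over $0,1,2$, Latin indices over $1,2$, and repeated indices are summed. We call a constant tensor $R^{\alpha\beta\gamma}$ \emph{null} if $R^{\alpha\beta\gamma}\xi_\alpha\xi_\beta\xi_\gamma=0$ whenever $\xi_0^2=\xi_1^2+\xi_2^2$. Given a null tensor with $P^{\gamma\alpha\beta}=P^{\gamma\beta\alpha}$, we study the problem
\begin{equation}\label{eq:model}
-\Box w+P^{\gamma\alpha\beta}\del_\gamma w\,\del_\alpha\del_\beta w=0,
\qquad (w,\del_t w)(2,\cdot)=(w_0,w_1).
\end{equation}
The admissible vector fields are
\[
\del_\alpha,\qquad L_a=x_a\del_t+t\del_a,\qquad
\Omega_{12}=x_1\del_2-x_2\del_1,\qquad L_0=t\del_t+x^a\del_a,
\]
and $\Gamma^I$ stands for a product of $|I|$ of them, taken in any order.

\begin{theorem}[Dong--LeFloch--Lei]\label{thm:main}
For each integer $N\geq4$ and each $\delta>0$ there is $\eps_0>0$ with the following property. If $w_0,w_1$ are supported in $\{|x|\leq1\}$ and
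\[
\|w_0\|_{H^{N+1}(\RR^2)}+\|w_1\|_{H^N(\RR^2)}\leq\eps\leq\eps_0,
\]
then \eqref{eq:model} has a solution for all $t\geq2$, and
\begin{gather}
|w(t,x)|\lesssim\eps\,t^{-1/2+\delta/2},\qquad
|\del w(t,x)|\lesssim\eps\,t^{-1/2},\label{eq:decay}\\
\|\del\Gamma^Iw(t)\|_{L^2(\RR^2)}\lesssim\eps,\qquad |I|\leq N.\label{eq:top}
\end{gather}
The implied constants depend only on $P$, $N$, and $\delta$.
\end{theorem}

\paragraph{Brief history on related topics.}
Uniform top-order bounds for special classes of null forms are due to Cai, Lei, and Masmoudi \cite{CLM} and to Cheng, Li, and Xu \cite{CLX}. Lai, Yin, and Zhou \cite{LYZ} gave another proof of Alinhac's existence theorem, based on a scaling multiplier. For the uniform bound under the general null condition, we know of two earlier proofs.

The original proof \cite{DLL} works on the hyperboloids $t^2-|x|^2=s^2$. It bounds $(s/t)\Gamma^Iw$ in $L^2$ for $|I|\leq N+1$ through a conformal energy adapted to the quasilinear metric, and then returns to constant time slices.

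The proof of Li \cite{Li}, written for $N\geq5$, is the closest to ours. He removes one critical term by a normal form. For the other, he shows that $\|\langle\nabla\rangle^{-1}\del\Gamma^Iw\|_{L^2}$ grows slowly for $|I|\leq N+1$, by means of Littlewood--Paley projections, ghost weights, and commutator estimates. His argument avoids the Lorentz boosts, whereas Theorem \ref{thm:main} and our proof involve them.

\paragraph{Main challenge.}
Let $v=\Gamma^Iw$ with $|I|=N$. The critical term in the energy estimate for $v$ is $|\del^2w|\,|Gv|\,|\del v|$, where $G$ denotes the derivatives tangent to the outgoing cones. The ghost weight estimate fails to control its integral by a logarithm. However, $t|Gv|\lesssim\sum|\Gamma v|$, so this term is integrable as soon as
\begin{equation}\label{eq:goal}
\|\Gamma^Iw(t)\|_{L^2(\RR^2)}\lesssim\eps\,t^{\delta/2},\qquad |I|\leq N+1.
\end{equation}
The idea of controlling one additional vector field with slow growth comes from \cite{DLL,Li}, and it is the hardest step in both papers. Indeed, for $|I|=N+1$ the function $\Gamma^Iw$ need not have finite energy, even at the initial time.

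\paragraph{Our strategy of the proof.}
We prove \eqref{eq:goal} by duality. The nonlinearity in \eqref{eq:model} is a divergence. Hence, if $\Lcal$ is the linearized operator and $|I|\leq N+1$, then
\[
\Lcal\,\Gamma^Iw=\del_\alpha F^\alpha,
\]
where $F$ is quadratic in the functions $\del\Gamma^Jw$ with $|J|\leq N$. We test this equation against a backward solution of $\Lcal^*\phi=0$. The resulting integrand $F^\alpha\del_\alpha\phi$ is a trilinear null form, and its three factors are all at the energy level. It can therefore be bounded by a ghost weight estimate for $\phi$. That estimate loses a small power of time, which \eqref{eq:goal} allows.

The tools are known. The ghost weight is Alinhac's \cite{Alinhac1}, powers of $t-|x|$ serve as weights in \cite{LR}, and backward weighted estimates appear in scattering constructions such as \cite{Yu}. Divergence structures of null forms are exploited in \cite{CLM,HYY}, and estimating weak norms through the adjoint problem is the classical method of transposition \cite{LM}. Our contribution is the observation that together they give \eqref{eq:goal} directly. The proof needs no hyperboloids, conformal multiplier, normal form, or frequency decomposition.

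\paragraph{Outline of this paper.}
Section \ref{sec:pre} contains the null form calculus and the energy identity. The backward estimate is derived in Section \ref{sec:back}, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Fundamental energy estimate}\label{sec:pre}

\subsection{Notation and classical facts}

We write $r=|x|$, $q=t-r$, $\Kcal=\{t\geq2,\ q\geq1\}$, and $\|\cdot\|=\|\cdot\|_{L^2(\RR^2)}$. We also set
\[
|u|_k=\sum_{|I|\leq k}|\Gamma^Iu|,\qquad
|\del u|_k=\sum_{|I|\leq k}|\del\Gamma^Iu|,
\]
where $|\del u|^2=\sum_\alpha(\del_\alpha u)^2$. Each commutator $[\Gamma,\del_\alpha]$ is a constant linear combination of the $\del_\beta$, so $|\del u|_k\simeq\sum_\alpha|\del_\alpha u|_k\lesssim|u|_{k+1}$.

For $r>0$, let $(\omega_\alpha)=(-1,x_1/r,x_2/r)$ and $G_\alpha=\del_\alpha+\omega_\alpha\del_t$. Then $G_0=0$ and $Gq=0$. The identities $tG_a=L_a+\omega_aq\,\del_t$ and $(t+r)q\,\del_t=tL_0-x^aL_a$ give
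\begin{equation}\label{eq:good}
|Gu|\lesssim t^{-1}|u|_1.
\end{equation}

Apart from the usual Sobolev and product inequalities, we quote only the following facts; see \cite[Chapter 6]{Hormander}, \cite[Chapters I and II]{Sogge}, and \cite{HKM}.
\begin{itemize}
\item \emph{Klainerman--Sobolev inequality.} If $u$ is smooth and supported in $\Kcal$, then in $\Kcal$
\begin{equation}\label{eq:KS}
|u(t,x)|\lesssim(tq)^{-1/2}\big\||u|_2(t)\big\|.
\end{equation}

\item \emph{Local theory.} For data as in Theorem \ref{thm:main}, problem \eqref{eq:model} has a unique $C^2$ solution on a maximal interval $[2,T_*)$. It is supported in $\Kcal$, it satisfies $\del^kw\in C([2,T_*);L^2)$ for $k\leq N+1$, and it is smooth if the data are. If $|w|+|\del w|+|\del^2w|$ stays below a small constant depending on $P$, then $T_*=\infty$.

\item \emph{Linear theory.} Consider a second-order operator on $[2,T]\times\RR^2$ with smooth coefficients, whose principal part is uniformly close to $\Box$ and which equals $\Box$ outside a compact set. For $C_c^\infty$ Cauchy data at $t=T$, the homogeneous equation has a smooth, compactly supported solution on this slab.
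\end{itemize}

\subsection{Null form estimates and commutator estimates}

For a null tensor $R$, put
\[
R(f,u,v)=R^{\alpha\beta\gamma}\del_\alpha f\,\del_\beta u\,\del_\gamma v,
\qquad
\Ncal_R(u,v)=\del_\alpha\big(R^{\alpha\beta\gamma}\del_\beta u\,\del_\gamma v\big).
\]
Given a function $w$, we define the linear operator
\begin{equation}\label{eq:L}
\Lcal_Rv=\Box v-\Ncal_R(v,w)=\del_\alpha(g^{\alpha\beta}\del_\beta v),
\qquad
g^{\alpha\beta}=m^{\alpha\beta}-R^{\alpha\beta\gamma}\del_\gamma w.
\end{equation}
The matrix $g$ need not be symmetric. Permuting the indices of a null tensor gives a null tensor. In particular, \emph{the formal adjoint of $\Lcal_R$ is again of the form \eqref{eq:L}}, with the null tensor $R^{\beta\alpha\gamma}$.

\begin{lemma}
If $R$ is null, then
\begin{align}
|R(f,u,v)|&\lesssim|Gf||\del u||\del v|+|\del f||Gu||\del v|+|\del f||\del u||Gv|,\label{eq:null1}\\
|R^{\alpha\beta\gamma}\del_\alpha\del_\beta u\,\del_\gamma v|
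&\lesssim|G\del u||\del v|+|\del^2u||Gv|.\label{eq:null2}
\end{align}
\end{lemma}

\begin{proof}
Substitute $\del_\alpha=G_\alpha-\omega_\alpha\del_t$ and
$\del_\alpha\del_\beta u=G_\alpha\del_\beta u-\omega_\alpha G_\beta\del_tu+\omega_\alpha\omega_\beta\del_t^2u$.
In each case, the only term without a $G$ carries the factor $R^{\alpha\beta\gamma}\omega_\alpha\omega_\beta\omega_\gamma=0$.
\end{proof}

From now on,
\[
Q^{\alpha\beta\gamma}=P^{\gamma\alpha\beta}+P^{\beta\alpha\gamma}-P^{\alpha\beta\gamma}.
\]
This tensor is symmetric in $\beta,\gamma$. It is null, since it has the same cubic form as $P$.

\begin{lemma}\label{lem:comm}
Let $w$ be a smooth solution of \eqref{eq:model}, let $k\geq1$, and let $|I|\leq k$. Then $\Lcal_Q\Gamma^Iw$ is a finite sum of terms $\Ncal_R(\Gamma^Jw,\Gamma^Kw)$, where the tensors $R$ are null and independent of $w$, and
\[
|J|+|K|\leq k,\qquad |K|\leq|J|\leq k-1.
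\]
\end{lemma}

\begin{proof}
The identity
\[
2\,\del_\gamma w\,\del_\alpha\del_\beta w
=\del_\alpha(\del_\beta w\,\del_\gamma w)+\del_\beta(\del_\alpha w\,\del_\gamma w)-\del_\gamma(\del_\alpha w\,\del_\beta w)
\]
turns \eqref{eq:model} into $\Box w=\frac12\Ncal_Q(w,w)$. This settles the case $|I|=0$.

For an admissible field, write $[\Gamma,\del_\alpha]=b_\alpha^\mu\del_\mu$. Then
\[
\Gamma\Ncal_R(u,v)=\Ncal_R(\Gamma u,v)+\Ncal_R(u,\Gamma v)+\Ncal_{R'}(u,v),
\]
where the cubic form of $R'$ is the derivative of that of $R$ along the flow $\xi\mapsto e^{\tau b}\xi$. The matrix $b$ is zero, minus the identity, or a Lorentz generator. The flow thus preserves the null cone, and $R'$ is null. Moreover, $\Box L_0=(L_0+2)\Box$, and the other admissible fields commute with $\Box$.

By induction, $\Box\Gamma^Iw$ is the sum of the Leibniz terms $\frac12\Ncal_Q(\Gamma^Jw,\Gamma^Kw)$, with $|J|+|K|=|I|$, and of terms $\Ncal_R(\Gamma^Jw,\Gamma^Kw)$, with $R$ null and $|J|+|K|<|I|$. For $|I|\geq1$, the two Leibniz terms in which all the fields fall on one factor add up to $\Ncal_Q(\Gamma^Iw,w)$, which is the term subtracted in \eqref{eq:L}. Finally, we arrange that $|K|\leq|J|$ by exchanging the last two indices of $R$ if necessary.
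\end{proof}

\subsection{Energy estimate}

With $g$ as in \eqref{eq:L}, the current associated with the multiplier $\del_t$ is
\[
j^\alpha[v]=\delta^\alpha_0\,g^{\mu\nu}\del_\mu v\,\del_\nu v-(g^{\alpha\beta}+g^{\beta\alpha})\del_\beta v\,\del_tv.
\]
All the errors it produces are bounded by
\[
D[v]=|\del w|_1|Gv||\del v|+t^{-1}|w|_2|\del v|^2.
\]

\begin{lemma}\label{lem:energy}
Let $R$ be null, let $v,w$ be smooth, and let $|\del w|$ be sufficiently small. Then $j^0[v]\simeq|\del v|^2$, and
\begin{align}
\del_\alpha j^\alpha[v]&=-2\,\del_tv\,\Lcal_Rv+O(D[v]),\label{eq:div}\\
j^\alpha[v]\,\del_\alpha q&=|Gv|^2+O(D[v]).\label{eq:flux}
\end{align}
\end{lemma}

\begin{proof}
For $g=m$ we have $j^0=|\del v|^2$ and $j^a=-2\del_av\,\del_tv$, so that $j^\alpha\del_\alpha q=|Gv|^2$. In general, therefore, $j^0=(1+O(|\del w|))|\del v|^2$ and
\[
j^\alpha\del_\alpha q=|Gv|^2-R(v,v,w)+\big(R(q,v,w)+R(v,q,w)\big)\del_tv.
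\]
Since $Gq=0$ and $|\del q|\lesssim1$, the estimate \eqref{eq:flux} follows from \eqref{eq:null1} and \eqref{eq:good}. Next, the product rule gives
\begin{align*}
\del_\alpha j^\alpha+2\,\del_tv\,\Lcal_Rv
&=(\del_tg^{\alpha\beta})\del_\alpha v\,\del_\beta v
+(\del_\alpha g^{\alpha\beta}-\del_\alpha g^{\beta\alpha})\del_\beta v\,\del_tv\\
&=-R(v,v,\del_tw)-(R^{\alpha\beta\gamma}-R^{\beta\alpha\gamma})\del_\alpha\del_\gamma w\,\del_\beta v\,\del_tv.
\end{align*}
By \eqref{eq:null1} and \eqref{eq:null2}, this is $O(|\del^2w||Gv||\del v|+|G\del w||\del v|^2)$. Together with \eqref{eq:good}, we obtain \eqref{eq:div}.
\end{proof}

\section{Backward energy for quasilinear wave operators}\label{sec:back}

The next statement is a ghost weight estimate with time reversed. Accordingly, the weight increases with $q$.

\begin{proposition}\label{prop:back}
Given a null tensor $R$ and $0<\kappa<1$, there is $\eta>0$ such that the following holds for all $T>2$. Let $w$ be smooth on $[2,T]\times\RR^2$ and supported in $\Kcal$, where it satisfies
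\begin{equation}\label{eq:small}
|\del w|_1\leq\eta\,(tq)^{-1/2},\qquad |w|_2\leq\eta.
\end{equation}
For $\psi\in C_c^\infty(\RR^2)$, let $\phi$ solve
\[
\Lcal_R\phi=0,\qquad(\phi,\del_t\phi)(T,\cdot)=(0,\psi).
\]
Then, with constants depending only on $R$ and $\kappa$,
\begin{align}
\sup_{2\leq t\leq T}\|\del\phi(t)\|
+\Big(\int_2^T\!\!\int_{q>1}\frac{|G\phi|^2}{q}\,dxdt\Big)^{1/2}
&\lesssim T^\kappa\|\psi\|,\label{eq:back1}\\
\sup_{2\leq t\leq T}\|\phi(t)\|_{L^2(r\leq2)}&\lesssim T^{2\kappa}\|\psi\|.\label{eq:back2}
\end{align}
\end{proposition}

\begin{proof}
The weight $\rho=\max(1,q)^\kappa$ is Lipschitz, and $1\leq\rho\leq T^\kappa$. Set
\[
e(t)=\int_{\RR^2}\rho\,j^0[\phi]\,dx\simeq\int_{\RR^2}\rho\,|\del\phi|^2\,dx.
\]
Both $\del\rho$ and $D[\phi]$ vanish for $q<1$, so Lemma \ref{lem:energy} gives
\[
e'(t)=\int_{\RR^2}\big(j^\alpha\del_\alpha\rho+\rho\,\del_\alpha j^\alpha\big)dx
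\geq\int_{q>1}\rho\Big(\kappa\frac{|G\phi|^2}{q}-CD[\phi]\Big)dx.
\]
By \eqref{eq:small}, we have $D[\phi]\leq2\eta\,(q^{-1}|G\phi|^2+t^{-1}|\del\phi|^2)$ for $q>1$. If $\eta$ is small enough, it follows that
\[
e'(t)+\frac\kappa t\,e(t)\geq\frac\kappa2\int_{q>1}\frac{|G\phi|^2}{q}\,dx.
\]
Multiply by $t^\kappa$ and integrate from $t$ to $T$. Since $T^\kappa e(T)\lesssim T^{2\kappa}\|\psi\|^2$, this proves \eqref{eq:back1}.

Integrating $\del_t\phi$ from time $T$, we also get $\|\phi(t)\|\lesssim T^{1+\kappa}\|\psi\|$. The H\"older and Gagliardo--Nirenberg inequalities now yield
\[
\|\phi(t)\|_{L^2(r\leq2)}\lesssim\|\phi(t)\|_{L^{2/\kappa}(\RR^2)}
\lesssim\|\phi(t)\|^\kappa\|\nabla\phi(t)\|^{1-\kappa}
\lesssim T^{2\kappa}\|\psi\|.\qedhere
\]
\end{proof}

\section{Proof of the boundedness of the energy}\label{sec:proof}

\paragraph{Bootstrap assumptions and direct consequences.}
We may assume that $\delta\leq1/4$. We take smooth data for now, and remove this restriction at the end. Define
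\[
A(t)=\big\||\del w|_N(t)\big\|,\qquad B(t)=\big\||w|_{N+1}(t)\big\|.
\]
Solving \eqref{eq:model} for $\del_t^2w$, differentiating, and using the Sobolev product estimates, we find $A(2)\lesssim\eps$. For $t\leq3$ the solution is supported in $r\leq2$, where the admissible fields have bounded coefficients. With the Poincar\'e inequality for $w$ itself, this gives
\begin{equation}\label{eq:short}
B(t)\lesssim A(t),\qquad 2\leq t\leq3.
\end{equation}

Suppose that, on an interval $[2,T_1]$ with $T_1<T_*$,
\begin{equation}\label{eq:BA}
A(t)\leq C_1\eps,\qquad B(t)\leq C_1\eps\,t^{\delta/2}.
\end{equation}
Here $C_1$ will be chosen later, and $C_1\eps$ is small in terms of $P,N,\delta$. The implied constants below do not depend on $C_1$, $\eps$, or $T_1$. By \eqref{eq:KS}, we have in $\Kcal$
\begin{equation}\label{eq:point}
|\del w|_{N-2}\lesssim C_1\eps\,(tq)^{-1/2},\qquad
|w|_{N-1}\lesssim C_1\eps\,t^{-1/2+\delta/2}.
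\end{equation}
In particular, Lemma \ref{lem:energy} applies, and so does Proposition \ref{prop:back} with $\kappa=\delta/4$.

\begin{proposition}\label{prop:A}
If \eqref{eq:BA} holds, then $A(t)\lesssim\eps+(C_1\eps)^{3/2}$ on $[2,T_1]$.
\end{proposition}

\begin{proof}
Let $v=\Gamma^Iw$ with $|I|\leq N$, and apply Lemma \ref{lem:comm} with $k=N$. By \eqref{eq:null2} and \eqref{eq:good}, each term of $\Lcal_Qv$ satisfies
\[
|\Ncal_R(\Gamma^Jw,\Gamma^Kw)|\lesssim
t^{-1}\big(|w|_{|J|+2}|w|_{|K|+1}+|w|_{|J|+1}|w|_{|K|+2}\big).
\]
In each product, both orders are at most $N+1$ and their sum is at most $N+3$. As $N\geq4$, the smaller order is at most $\lfloor(N+3)/2\rfloor\leq N-1$. Using \eqref{eq:good} for the factor $Gv$ in $D[v]$ as well, we deduce from \eqref{eq:div} that
\[
|\del_\alpha j^\alpha[v]|\lesssim t^{-1}|w|_{N-1}|w|_{N+1}^2.
\]
We integrate over $[2,t]\times\RR^2$ and sum over $I$. By \eqref{eq:BA} and \eqref{eq:point},
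\[
A(t)^2\lesssim\eps^2+(C_1\eps)^3\int_2^t\tau^{-3/2+3\delta/2}\,d\tau
\lesssim\eps^2+(C_1\eps)^3.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:B}
If \eqref{eq:BA} holds, then $B(T)\lesssim\big(\eps+(C_1\eps)^{3/2}\big)T^{\delta/2}$ for all $T\in[2,T_1]$.
\end{proposition}

\begin{proof}
For $T\leq3$ this follows from \eqref{eq:short} and Proposition \ref{prop:A}. Let $T>3$, and let $u=\Gamma^Iw$ with $|I|\leq N+1$. We write $\Lcal=\Lcal_Q$ and denote its coefficient matrix by $g$. By Lemma \ref{lem:comm} with $k=N+1$,
\begin{equation}\label{eq:F}
\Lcal u=\del_\alpha F^\alpha,\qquad
F^\alpha=\sum R^{\alpha\beta\gamma}\,\del_\beta\Gamma^Jw\,\del_\gamma\Gamma^Kw,
\end{equation}
where each $R$ is null, $|J|\leq N$, and $|K|\leq\lfloor(N+1)/2\rfloor\leq N-2$.

\medskip\noindent\textbf{The duality identity.}
Let $\phi$ solve the adjoint problem
\[
\Lcal^*\phi=\del_\alpha(g^{\beta\alpha}\del_\beta\phi)=0,\qquad
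(\phi,\del_t\phi)(T,\cdot)=(0,u(T,\cdot)).
\]
It satisfies \eqref{eq:back1} and \eqref{eq:back2} with $\kappa=\delta/4$ and $\psi=u(T)$. Fix a smooth function $\chi(t)$ that vanishes near $t=2$ and equals $1$ for $t\geq3$, and put $\Phi=\chi\phi$. We integrate Green's identity
\[
\Phi\,\Lcal u-u\,\Lcal^*\Phi
=\del_\alpha\big(\Phi\,g^{\alpha\beta}\del_\beta u-u\,g^{\beta\alpha}\del_\beta\Phi\big)
\]
over $[2,T]\times\RR^2$. The function $\Phi$ vanishes near $t=2$ and at $t=T$. Hence the only boundary term is $\int(-g^{00})u^2\,dx$ at $t=T$, and $\Phi\,\del_\alpha F^\alpha$ can be integrated by parts with no boundary term. Since $\Lcal^*\Phi=[\Lcal^*,\chi]\phi$ and $-g^{00}\geq1/2$, we obtain
\begin{equation}\label{eq:dual}
\|u(T)\|^2\lesssim
\int_2^T\!\!\int_{\RR^2}|F^\alpha\del_\alpha\phi|\,dxdt
+\int_2^3\!\!\int_{\RR^2}\big|\chi'F^0\phi+u\,[\Lcal^*,\chi]\phi\big|\,dxdt
=:M_1+M_2.
\end{equation}

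\medskip\noindent\textbf{Estimate for $M_1$.}
We have $F^\alpha\del_\alpha\phi=\sum R(\phi,\Gamma^Jw,\Gamma^Kw)$. Thus \eqref{eq:null1} and \eqref{eq:good} give
\[
|F^\alpha\del_\alpha\phi|\lesssim
|G\phi|\,|\del w|_N|\del w|_{N-2}+t^{-1}|\del\phi|\,|w|_{N+1}|w|_{N-1}.
\]
We use \eqref{eq:BA} and \eqref{eq:point}, followed by the Cauchy--Schwarz inequality in time and \eqref{eq:back1}:
\begin{align*}
M_1&\lesssim(C_1\eps)^2\int_2^T\Big(t^{-1/2}\big\|q^{-1/2}G\phi\big\|_{L^2(q>1)}
+t^{-3/2+\delta}\|\del\phi\|\Big)dt\\
&\lesssim(C_1\eps)^2(\log T)^{1/2}\,T^{\delta/4}\|u(T)\|
\lesssim(C_1\eps)^2\,T^{\delta/2}\|u(T)\|.
\end{align*}

\medskip\noindent\textbf{Estimate for $M_2$.}
By \eqref{eq:point}, the first-order operator $[\Lcal^*,\chi]$ has bounded coefficients, and $|F^0|\lesssim|w|_{N+1}$. The integrand is therefore $O\big(|w|_{N+1}(|\phi|+|\del\phi|)\big)$, and it is supported in $r\leq2$. From \eqref{eq:back1}, \eqref{eq:back2}, and the case $T\leq3$, we get
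\[
M_2\lesssim\Big(\sup_{2\leq t\leq3}B(t)\Big)T^{\delta/2}\|u(T)\|
\lesssim\big(\eps+(C_1\eps)^{3/2}\big)T^{\delta/2}\|u(T)\|.
\]
It remains to insert the two bounds in \eqref{eq:dual}, cancel $\|u(T)\|$, and sum over $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:A} and \ref{prop:B}, there is $C_0=C_0(P,N,\delta)$ such that \eqref{eq:BA} implies
\[
A(t)+t^{-\delta/2}B(t)\leq C_0\big(\eps+(C_1\eps)^{3/2}\big),\qquad 2\leq t\leq T_1.
\]
Enlarging $C_0$, we also have $A(2)+B(2)\leq C_0\eps$. Take $C_1=4C_0$, and then take $\eps_0$ so small that $C_1\eps$ is as small as required above and $(C_1\eps)^{3/2}\leq\eps$. Then \eqref{eq:BA} improves by a factor of $2$, and by continuity it holds on all of $[2,T_*)$. Now \eqref{eq:point} and the local theory give $T_*=\infty$. The bounds \eqref{eq:decay} and \eqref{eq:top} are contained in \eqref{eq:point} and \eqref{eq:BA}, respectively. This proves the theorem for smooth data.

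For general data, halve $\eps_0$. By dilation and mollification, approximate $(w_0,w_1)$ in $H^{N+1}\times H^N$ by smooth data supported in the unit ball and of size at most $2\eps$. The corresponding solutions are supported in $\Kcal$ and, by \eqref{eq:BA}, are bounded in $H^{N+1}((2,T)\times\RR^2)$ for every $T$. Since $N+1\geq5$, a subsequence converges in $C^2$ on every such slab. The limit is a global solution of \eqref{eq:model} that satisfies \eqref{eq:decay} and $|w|_2\lesssim\eps$. By uniqueness it coincides with the solution given by the local theory, so that $T_*=\infty$. Finally, \eqref{eq:top} holds for almost every $t$ by weak-$*$ lower semicontinuity in $L^\infty_tL^2_x$, and for every $t$ by continuity in time.
\end{proof}

\end{document}
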